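\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}\newcommand{\cB}{\mathcal B}\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}\newcommand{\cJ}{\mathcal J}\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}\newcommand{\Id}{\mathrm{Id}}\newcommand{\hS}{\widehat\Sigma}
\newcommand{\sP}{\mathsf P}\newcommand{\op}{\mathrm{op}}\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Av}{Av}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Var}{Var}

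\title{\bf Concentration and Large Deviations for Phase Singularities of Complex Arithmetic Random Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_n$ be the number of zeros of a complex arithmetic random wave with eigenvalue $4\pi^2n$ of multiplicity $N$. We prove that $\P[|I_n/\pi n-1|>\eps]\le 2e^{-c\eps N}$ for all $n$ and $\eps$, and we find the logarithmic asymptotics of both tails, from the scale of the standard deviation to that of the mean. For moderate deviations the lower tail is universal and the upper tail is not. Large deviations obey a Gaussian variational formula, whose rate near the mean depends only on the angular distribution of the frequencies. No assumption is made on the sequence of energy levels. We also obtain convergence of all moments in the non-central limit theorem of Dalmao, Nourdin, Peccati and Rossi, and correct one coefficient in its statement.
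\end{abstract}

\section{Introduction}

\subsection{Overview and main results}

On the flat torus $\T=\R^2/\Z^2$, the positive eigenvalues of $-\Delta$ are the numbers $E_n=4\pi^2n$, where $n$ runs over the set $S$ of positive sums of two squares. Put
\[
\Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad N=|\Lambda_n|,\qquad e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}.
\]
Let $\cH$ be the real $2N$-dimensional space of maps $f=\sum_{\lambda\in\Lambda_n}c_\lambda(f)e_\lambda$ from $\T$ to $\R^2\simeq\mathbb C$, with the $L^2$ norm $\|f\|$. The {\bf complex arithmetic random wave} is the random element
\[
f=N^{-1/2}\sum_{\lambda\in\Lambda_n}\mathbf a_\lambda e_\lambda
\]
of $\cH$. Here the $\mathbf a_\lambda$ are standard complex Gaussian vectors of $\mathbb C^2$, independent except that $\mathbf a_{-\lambda}=\overline{\mathbf a_\lambda}$. We call its law $\P$. Its zeros, the {\bf phase singularities}, are almost surely nondegenerate. For any $f\in\cH$, let $I_n(f)$ be the number of nondegenerate zeros, and set
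\[
Y=Y_n=\frac{I_n}{\pi n},\qquad \mu_n=\frac1N\sum_{\lambda\in\Lambda_n}\delta_{\lambda/\sqrt n},\qquad \eta_n=\widehat\mu_n(4)=\int\cos4\theta\,d\mu_n .
\]

Dalmao, Nourdin, Peccati and Rossi \cite[Theorem 1.2]{DNPR} showed that $\E Y_n=1$, that $\Var Y_n$ has order $N^{-2}$, and that $N(Y_n-1)$ has a non-Gaussian limit when $N\to\infty$ and $|\eta_n|$ converges. Their law of large numbers rests on the bound $\P[|Y_n-1|>\eps]=O((\eps N)^{-2})$. Our purpose is to find the true size of this probability.

The answer involves other Gaussian laws on $\cH$. A {\bf spectral density} is a continuous map $\Gamma$ from $S^1$ to the positive definite Hermitian $2\times2$ matrices with $\Gamma(-z)=\overline{\Gamma(z)}$. We write $\Gamma_\lambda=\Gamma(\lambda/\sqrt n)$. For $h\in\cH$, let $\P_{h,\Gamma}$ be the law of $h+N^{-1/2}\sum\Gamma_\lambda^{1/2}\mathbf a_\lambda e_\lambda$, and let $\P_\Gamma=\P_{0,\Gamma}$. For a probability measure $\mu$ on $S^1$, always assumed invariant under $z\mapsto iz$ and $z\mapsto\bar z$, put
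\[
\cE_\mu(\Gamma)=\frac12\int(\tr\Gamma-2-\log\det\Gamma)\,d\mu,\qquad \Sigma_\mu(\Gamma)=\int ww^*\otimes\Gamma\,d\mu,
\]
where $w(z)=(1,i\sqrt2z_1,i\sqrt2z_2)^T$. We omit the index when $\mu=\mu_n$. The relative entropy of $\P_{h,\Gamma}$ is
\[
D(\P_{h,\Gamma}\|\P)=N\big(\tfrac12\|h\|^2+\cE(\Gamma)\big).
\]
With $L=\sqrt{E_n/2}$, the {\bf jet} $jf=(f,L^{-1}\partial_1f,L^{-1}\partial_2f)\in\R^6$ has covariance $\Sigma(\Gamma)$ under $\P_{h,\Gamma}$, and $\Sigma(\Id)=\Id$. Let $\gamma_\Sigma$ be the centred Gaussian density with covariance $\Sigma$, and
\[
\psi_\Sigma(z)=2\pi\int_{\R^{2\times2}}|\det\xi|\,\gamma_\Sigma\big(z-(0,\xi)\big)\,d\xi,\qquad \cK(\Sigma)=\psi_\Sigma(0).
\]
The Kac--Rice formula \cite[Chapter 6]{AW} reads
\begin{equation}\label{KR}
\E_{h,\Gamma}Y=\int_\T\psi_{\Sigma(\Gamma)}(jh(x))\,dx .
\end{equation}
Our rate functions are
\begin{align*}
\cJ^\pm_\mu(\eps)&=\inf\big\{\cE_\mu(\Gamma):\ \pm\big(\cK(\Sigma_\mu(\Gamma))-1\big)\ge\eps\big\},\\
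\mathcal I_n(y)&=\inf\big\{\tfrac12\|h\|^2+\cE(\Gamma):\ h\in\cH,\ \Gamma\le\sqrt N\,\Id,\ \E_{h,\Gamma}Y=y\big\}.
\end{align*}

\noindent{\it Conventions.} The constants implied by $\ll$, $\asymp$ and $O$, and the constants $c>0$, are absolute unless stated otherwise. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $Y[q]$ for the projection of $Y$ on the $q$-th Wiener chaos. We set $r_n=N^{-1}\sum e_\lambda$ and $R_n(q)=\int_\T r_n^q$.

\begin{theorem}\label{main}
\begin{enumerate}
\item[\rm1.] {\bf(Higher chaoses in every $L^p$)} For $n\in S$ and $2\le p\le N$,
\[
\|Y_n-1-Y_n[4]\|_p\ll p\sqrt{R_n(6)}+(p/N)^{3/2}.
\]
By the bound $R_n(6)\ll N^{-3}$ of \cite{XZ}, the right side is $O((p/N)^{3/2})$.

\item[\rm2.] {\bf(Optimal concentration)} For all $n\in S$ and all $\eps>0$,
\[
\P[|Y_n-1|>\eps]\le2e^{-c\eps N}.
\]

\item[\rm3.] {\bf(Convergence of all moments)} If $N\to\infty$ and $|\eta_n|\to\eta$, then $N(Y_n-1)$ converges in law, together with all its moments, to
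\[
\frac{1+\eta}8(X_1^2+X_2^2-2X_3^2)+\frac{1-\eta}8(X_4^2+X_5^2-2X_6^2)-\frac12(X_7^2+X_8^2-2),
\]
where the $X_i$ are independent standard Gaussians. In particular,
\[
\Var I_n\sim\frac{3\eta_n^2+11}{128\pi^2}\,\frac{E_n^2}{N^2}\qquad(N\to\infty).
\]

\item[\rm4.] {\bf(Moderate and large deviations near the mean)} There is an absolute $\eps_0>0$ such that, uniformly in $n\in S$ and $\eps\le\eps_0$, as $\eps N\to\infty$,
\[
\log\P[\pm(Y_n-1)>\eps]=-(1+o(1))\,N\cJ^\pm_{\mu_n}(\eps).
\]
For $\eps\le\eps_0$ the maps $\mu\mapsto\cJ^\pm_\mu(\eps)$ are weakly continuous, and
\begin{equation}\label{Jexp}
\cJ^+_\mu(\eps)=\frac{4\eps}{1+|\widehat\mu(4)|}+O(\eps^{3/2}),\qquad \cJ^-_\mu(\eps)=\eps+O(\eps^{3/2}).
\end{equation}

\item[\rm5.] {\bf(Large deviations on the whole line)} For every bounded continuous $\varphi:\R\to\R$, as $N\to\infty$,
\[
\frac1N\log\E e^{N\varphi(Y_n)}=\sup_y\{\varphi(y)-\mathcal I_n(y)\}+o(1).
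\]
\end{enumerate}
\end{theorem}

Part 4 uses only centred laws. This is no longer possible far from the mean.

\begin{proposition}\label{shift}
For all $\mu$ and $\Gamma$, $\cK(\Sigma_\mu(\Gamma))\le4/\pi$. Hence $\cJ^+_\mu(\eps)=\infty$ when $1+\eps>4/\pi$. However, if $\mu_n$ tends to the uniform measure and $y<3\sqrt3/\pi$, then $\liminf N^{-1}\log\P[Y_n>y]>-\infty$.
\end{proposition}

\begin{remark}
\begin{enumerate}
\item Part 4 shows that the exponent $\eps N$ in Part 2 cannot be improved. It covers the whole moderate range $1/N=o(\eps)$, $\eps=o(1)$. For fixed $\eps\le\eps_0$ it gives the limit $-\cJ^\pm_\mu(\eps)$ of $N^{-1}\log\P[\pm(Y_n-1)>\eps]$ whenever $\mu_n\to\mu$.

\item Part 5 is the Laplace form of the large deviation principle, with a rate depending on $n$. Every sequence has a subsequence along which $\mathcal I_n$ epi-converges, and the usual principle holds along it. We do not know whether convergence of $\mu_n$ forces convergence of $\mathcal I_n$ far from the mean.

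\item Parts 2 and 5 use no arithmetic beyond Zygmund's lemma, and Parts 3 and 4 also use \cite{BB}. The preprint \cite{XZ} enters only in the last sentence of Part 1.

\item The constant in Part 3 differs from that of \cite{DNPR}, where $5$ appears instead of $11$ and the last term of the limit is half as large. In the notation of the arXiv version, the bracket in Lemma 5.1(vi) there should be $W\widehat W+2M_1^2+2M_2^2-2+o_{\P}(1)$, because two cross pairings contribute and only one is counted. Indeed, the left side of that identity has variance $(32+o(1))N^{-2}$, while the printed right side gives $20N^{-2}$. Our computation is independent of that lemma.
\end{enumerate}
\end{remark}

\subsection{Relevant previous work}

\underline{\it Fluctuations and moderate deviations.} The variance of the nodal length of real arithmetic random waves was found in \cite{KKW}, its limit law in \cite{MPRW}, and a rate of convergence in \cite{PR}. The dominance of the fourth chaos in $L^2$ is due to \cite{MPRW,DNPR}. The closest result to ours is by Macci, Rossi and Vidotto \cite{MRV}. They prove a moderate deviation principle for the nodal length in the range corresponding to $\eps N=o(\log N)$, and they ask for exponential concentration and a large deviation principle. We answer the analogous questions for phase singularities. We do not treat the nodal length.

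\medskip\noindent\underline{\it Exponential concentration.} Nazarov and Sodin \cite{NS} proved exponential concentration for the number of nodal domains of spherical harmonics. Their method was developed on the torus for nodal components \cite{Roz,Pr} and for intersections with a fixed curve \cite{Ng}. In dimension two, \cite{Roz} obtains an exponent of order $\eps^{15}N$. Our division into stable and unstable cells comes from \cite{NS}. We combine it with higher order concentration in the style of \cite{AWo,BGS}.

\medskip\noindent\underline{\it Nonlinear large deviations.} The principle that gradients of low complexity lead to a mean-field formula is due to Chatterjee and Dembo \cite{CD}; see also \cite{El}. In our setting the gradient has low complexity only after a linear term is removed. Section~\ref{s:ldp} also uses the energy increment of Frieze and Kannan \cite{FK} and the Gaussian shift argument behind the dual Sudakov inequality \cite[Section 3.3]{LT}.

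\subsection{Plan of the paper}

Section~\ref{s:pre} collects tools, and Section~\ref{s:str} states the main intermediate results. Sections~\ref{s:cells}--\ref{s:four} prove Parts 1--3. Parts 4 and 5 are proved in Sections~\ref{s:near} and~\ref{s:ldp}. Section~\ref{s:tech} contains two computations, including the proof of Proposition~\ref{shift}.

\section{Some preliminary results}\label{s:pre}

\subsection{Gaussian tools}

Call $\Gamma$ {\bf tame} if $\frac12\Id\le\Gamma\le2\,\Id$. Until the end of Section~\ref{s:four} we work under $\P_\Gamma$ with $\Gamma$ tame, and we write $\Sigma=\Sigma(\Gamma)$, so that $\frac12\Id\le\Sigma\le2\,\Id$. We have $f=N^{-1/2}\Gamma^{1/2}\xi$, with $\xi$ a standard Gaussian vector of $\cH$. Chaoses and the gradient $\nabla$ refer to $\xi$.

Let $f'$ be an independent copy of $f$, with expectation $\E'$. The Mehler operator $\sP_\rho F(f)=\E'F(\rho f+\sqrt{1-\rho^2}f')$ multiplies the $q$-th chaos by $\rho^q$; see \cite{NP}. For locally Lipschitz $F$ and $p\ge2$, the Maurey--Pisier inequality \cite{Pi} states that
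\begin{equation}\label{MP}
\|F-\E F\|_p\ll\sqrt p\,\big\||\nabla F|\big\|_p .
\end{equation}
Let $\hS=\hS(f)=\int_\T jf\,(jf)^T$ be the {\bf empirical covariance}. By \eqref{MP},
\begin{equation}\label{norms}
\big\|\|f\|\big\|_p\ll1+\sqrt{p/N}\quad(p\ge2),\qquad \|\hS-\Sigma\|_p\ll\sqrt{p/N}\quad(2\le p\le N).
\end{equation}

\begin{lemma}[See \cite{AWo,BGS}]\label{third}
Let $F$ be a smooth function of a standard Gaussian vector, with derivatives of polynomial growth, orthogonal to the chaoses of order at most $5$. For $p\ge2$,
\[
\|F\|_p\ll p\,\big\||\nabla^6F|_\HS\big\|_2+p^{3/2}\big\||\nabla^3F|_\op\big\|_p .
\]
\end{lemma}
\begin{proof}
Apply \eqref{MP} in turn to $F$, $|\nabla F|$ and $|\nabla^2F|_\op$. On the $q$-th chaos, $\E|\nabla^kF|_\HS^2=q(q-1)\cdots(q-k+1)\E F^2$, which increases with $k\le6$ when $q\ge6$.
\end{proof}

We also use the standard entropy inequality
\begin{equation}\label{ent}
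\Q(A)\log\frac1{\P(A)}\le D(\Q\|\P)+\log2 .
\end{equation}

\subsection{Arithmetic facts}

Two distinct circles meet in at most two points. So a nonzero vector has at most two representations $\lambda+\lambda'$, and four elements of $\Lambda_n$ sum to zero only if they cancel in pairs. This is Zygmund's lemma \cite{Zy}. It gives $\int u^4\le3(\int u^2)^2$ for real eigenfunctions $u$, and $R_n(6)\le R_n(4)\le3N^{-2}$. A vector has at most $3N$ representations as a sum of three frequencies. Since $\widehat{r_n}$ is a probability measure on $\Z^2$, it follows that
\begin{equation}\label{rhat}
0\le\widehat{r_n^{\,q}}\le N^{-1}\quad(q\ge1),\qquad \widehat{r_n^{\,q}}\le3N^{-2}\quad(q\ge3).
\end{equation}
Bombieri and Bourgain \cite{BB} proved $R_n(6)\ll N^{-5/2}$. Xie and Zhang \cite[Theorem 1.1]{XZ} proved $R_n(6)\ll N^{-3}$.

After a generic translation, the substitution $t_i=\tan\pi x_i$ turns $f=0$ into two polynomial equations of degree at most $4\sqrt n$. By B\'ezout's theorem,
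\begin{equation}\label{bez}
0\le Y\le16/\pi\quad\text{on }\cH .
\end{equation}

\subsection{Cells}

For an entire map $g:\R^2\to\R^2$ and $a=(\alpha,i)$, put $X_a(g)=2^{-|\alpha|}\partial^\alpha g_i(0)$. Let $\cB\simeq\ell^1$ be the space of those $g$ for which $\|g\|_\cB=\sum_a|X_a(g)|$ is finite. Let $\mathbb D=\{|y|\le2\}$. Then $\|g\|_{C^2(\mathbb D)}\ll\|g\|_\cB$, and the Taylor polynomial of degree $d$ approximates $g$ in $C^1(\mathbb D)$ within $O(8^d\|g\|_\cB/d!)$. For $g\in\cB$ we write $jg=(g,\partial_1g,\partial_2g)$.

Let $M=\lceil2L\rceil>6\sqrt n$ and $\ell=L/M\in[\frac14,\frac12]$. The points of the grid $G=(M^{-1}\Z/\Z)^2$ are called {\bf cells}, and $\Av$ denotes the average over $G$. Put
\[
\tau_xf(y)=f(x+y/L),\qquad \chi(y)=\prod_{i=1}^2(1-|y_i|/\ell)_+,\qquad Z(g)=\sum_{y}\chi(y),
\]
the last sum running over the nondegenerate zeros of $g$. The translates of $\chi$ by $\ell\Z^2$ sum to $1$, so
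\[
Y(f)=2\pi\ell^{-2}\Av_xZ(\tau_xf).
\]
Finally, let $\rho(x-x')=\sum_{a,a'}|\E X_a(\tau_xf)X_{a'}(\tau_{x'}f)|$.

\begin{lemma}\label{grid}
We have $\Av_x\|\tau_xh\|_\cB^4\ll\|h\|^4$ for $h\in\cH$, and $\Av\rho^6\ll R_n(6)$. If $F\subset G$ has density $\delta>0$, then
\[
\frac1{|F|^2}\sum_{x,x'\in F}\rho(x-x')^2\ll\frac1N+\frac1{\delta N^2}.
\]
\end{lemma}
\begin{proof}
The grid integrates exactly all frequencies of length at most $6\sqrt n$. The function $x\mapsto X_a(\tau_xh)$ is an eigenfunction of norm at most $2^{-|\alpha|/2}\|h\|$. So the first bound follows from the inequalities of Zygmund and Minkowski.

Each covariance in $\rho$ equals $2^{-(|\alpha|+|\alpha'|)/2}u(x-x')$, where $u=N^{-1}\sum m_\lambda e_\lambda$ and $|m_\lambda|\le2$. By Minkowski's inequality it suffices to treat one such $u$. Expanding the power gives $\Av u^6\le2^6R_n(6)$. The Fourier coefficients of $u^2$ are $O(N^{-1})$ at $0$ and $O(N^{-2})$ elsewhere, and its frequencies are distinct modulo $M$. Parseval's identity on $G$ gives
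\[
\Av_{x,x'}\mathbf 1_F(x)\mathbf 1_F(x')u(x-x')^2\ll\delta^2/N+\delta/N^2.\qedhere
\]
\end{proof}

\subsection{The function $\cK$ near the identity}

Let $\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\sigma'=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $V$ be the $11$-dimensional space of matrices
\begin{equation}\label{V}
\Id_3\otimes S_0+\begin{pmatrix}0&0\\0&\sigma\end{pmatrix}\otimes S_c+\begin{pmatrix}0&0\\0&\sigma'\end{pmatrix}\otimes S_s+\begin{pmatrix}0&-b^T\\b&0\end{pmatrix}\otimes J,
\end{equation}
with $S_0,S_c,S_s$ real symmetric and $b\in\R^2$. For any Hermitian function $H$ with $H(-z)=\overline{H(z)}$ we have $\Sigma_\mu(H)\in V$. Indeed, $S_0,S_c,S_s$ are the integrals of $\mathrm{Re}\,H$ against $1,\cos2\theta,\sin2\theta$, and $b=-\sqrt2\int z\,\mathrm{Im}H_{12}\,d\mu$. In particular $\hS(f)=\Sigma(Nc_\lambda c_\lambda^*)\in V$. The following lemma is proved in Section~\ref{s:tech}.

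\begin{lemma}\label{quad}
For small $X\in V$ as in \eqref{V}, $\cK(\Id+X)=1+Q(X)+O(|X|^3)$, where
\[
Q(X)=\tfrac18\tr(S_c^2+S_s^2)-\tfrac3{16}\big((\tr S_c)^2+(\tr S_s)^2\big)-\tfrac12|b|^2 .
\]
\end{lemma}

Use the orthonormal coordinates
\[
u_1=\frac{H_{11}-H_{22}}{\sqrt2},\quad u_2=\sqrt2\,\mathrm{Re}H_{12},\quad u_3=\frac{H_{11}+H_{22}}{\sqrt2},\quad u_4=\sqrt2\,\mathrm{Im}H_{12}.
\]
With scalar products in $L^2(\mu)$,
\begin{equation}\label{Qu}
Q(\Sigma_\mu(H))=\frac18\sum_{\phi=\cos2\theta,\,\sin2\theta}\big[(u_1,\phi)^2+(u_2,\phi)^2-2(u_3,\phi)^2\big]-\frac12\sum_{\phi=\cos\theta,\,\sin\theta}(u_4,\phi)^2 .
\end{equation}
These four functions $\phi$ are orthogonal. Their squared norms are $\frac12(1\pm\widehat\mu(4))$ in the first sum and $\frac12$ in the second.

\section{Structure of the proof of Theorem~\ref{main}}\label{s:str}

\subsection{Smoothing}

The count $Y$ is discontinuous, so we compare it with
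\begin{equation}\label{Us}
U_s(f)=\E'Y(f+\sqrt sf')=\int_\T\psi_{s\Sigma}(jf).
\end{equation}
Let $m_0$ be the large absolute integer of Lemma~\ref{stab} below. Put $s_0=e^{-22m_0}$ and $m(s)=\lfloor\frac1{22}\log\frac1s\rfloor$.

\begin{proposition}\label{approx}
Let $K\ge1$, $2\le p\le KN$, $s\le s_0$ and $m=m(s)$. Then
\[
\|Y-U_s\|_p\ll_Ke^{-cm/K}+\frac{mp}{N^2}+\frac{p^2}{N^2\log^2m}.
\]
\end{proposition}

The main point is that unstable cells are much rarer than $N$ degrees of freedom would suggest. By Lemma~\ref{grid}, they behave like $N^2$ independent trials.

\subsection{Reduction to the empirical covariance}

As $Y$ is even, its odd chaoses vanish. Put $Y^\sharp=Y-Y[0]-Y[2]-Y[4]$.

\begin{proposition}\label{high}
For tame $\Gamma$ and $2\le p\le N$, $\|Y^\sharp\|_p\ll p\sqrt{R_n(6)}+(p/N)^{3/2}$.
\end{proposition}

Summing the chaoses one by one does not give this in $L^p$. Instead we write $Y^\sharp$ as an integral over scales of sixth differences of $U_s$, and apply Lemma~\ref{third} at each scale.

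\begin{proposition}\label{red}
For tame $\Gamma$, let $\cK^{(2)}_\Sigma$ be the second order Taylor polynomial of $\cK$ at $\Sigma$. Then $Y=\cK_\Sigma^{(2)}(\hS)+d+\mathcal R$, where $d=O(1/N)$ is deterministic, $\E\mathcal R=0$, and
\[
\|\mathcal R\|_p\ll p\sqrt{R_n(6)}+(p/N)^{3/2}\qquad(2\le p\le N).
\]
\end{proposition}

The case $\Gamma=\Id$ gives Parts 2 and 3. Part 4 needs the general case, because its proof tilts the measure.

\subsection{Structure of an arbitrary eigenfunction}

Part 5 rests on Proposition~\ref{approx} and on a deterministic statement. Let $\zeta(z)=\sum_{\theta\in\Theta}\widehat\zeta(\theta)e^{i\theta\cdot z}$ be a real trigonometric polynomial on $\R^6$, and put
\[
\Phi(f)=\int_\T\zeta(jf),\qquad \Phi(h,\Sigma)=\sum_{\theta\in\Theta}\widehat\zeta(\theta)e^{-\theta^T\Sigma\theta/2}\int_\T e^{i\theta\cdot jh}.
\]
Thus $\E_{h,\Gamma}\Phi=\Phi(h,\Sigma(\Gamma))$.

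\begin{proposition}\label{reg}
Fix $\zeta$, $R\ge1$ and $\delta>0$. There is a set $\mathcal M\subset\cH$ of cardinality $e^{o(N)}$ such that every $f\in\cH$ with $\|f\|\le R$ can be written as $h+g$, with $h\in\mathcal M$, $\|g\|\le R$ and
\begin{itemize}
\item[\rm(i)] $|\langle h,g\rangle|\le\delta$;
\item[\rm(ii)] $\sum_{\lambda\in B}|c_\lambda(g)|^2\le\delta$ whenever $B=-B\subset\Lambda_n$ and $|B|\le N^{2/3}$;
\item[\rm(iii)] $|\Phi(f)-\Phi(h,\hS(g))|\le\delta$.
\end{itemize}
\end{proposition}

In words, every eigenfunction is the sum of a term of small entropy and a term whose values look Gaussian and independent of the first.

\section{Stable and unstable cells}\label{s:cells}

\subsection{Local estimates}

Say that $g\in\cB$ is {\bf $m$-stable} if $\|g\|_\cB\le e^m$ and $\max(|g|,|\det Dg|)\ge e^{-7m}$ on $\mathbb D$. An $m$-stable map is $(m+1)$-stable.

\begin{lemma}\label{stab}
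There is $m_0\ge3$ such that, if $m\ge m_0$ and $g$ is $m$-stable, then $Z(g)\ll m^2/\log^2m$, and $|Z(g+v)-Z(g)|\ll m^2e^{-m}$ whenever $\|v\|_\cB\le e^{-9m}$.
\end{lemma}
\begin{proof}
Suppose only that $\|v\|_{C^1(\mathbb D)}\ll e^{-9m}$, and let $g_t=g+tv$ for $0\le t\le1$. At a zero of $g_t$ in $\mathbb D$ we have $|g|<e^{-7m}$, so $|\det Dg|\ge e^{-7m}$. As $\det Dg_t-\det Dg=O(e^{-8m})$, we get $|(Dg_t)^{-1}|\ll e^{8m}$ there. By the implicit function theorem the zeros move along disjoint trajectories, with speed $O(e^{-m})$. For $m_0$ large, every zero of $g$ or $g+v$ in $\{|y|\le3/2\}$ can be followed inside $\mathbb D$ for all $t\in[0,1]$.

First take $g+v$ to be the Taylor polynomial of $g$ of a suitable degree $d\ll m/\log m$. B\'ezout's theorem shows that $g$ has at most $d^2$ zeros in $\{|y|\le3/2\}$. This gives the first claim. The second follows because $\chi$ is Lipschitz and supported in the unit disc.
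\end{proof}

Let $\mathbb D_m$ be an $e^{-7m}$-net of $\mathbb D$ with $O(e^{14m})$ points. If $\|g\|_\cB\le e^m$ and $g$ is not $m$-stable, then for some $y\in\mathbb D_m$ the jet $jg(y)$ lies in
\[
A_m=\{(u,\xi):|u|\le K_0e^{-6m},\ |\xi|\le K_0e^m,\ |\det\xi|\le K_0e^{-5m}\},
\]
where $K_0$ is absolute. Integrating over the second column first shows that $\{|\xi|\le R,\,|\det\xi|\le t\}$ has volume $O(tR^2)$. Hence
\begin{equation}\label{vol}
|\mathbb D_m|\,\mathrm{Leb}(A_m)\ll e^{14m}e^{-12m}e^{-3m}=e^{-m}.
\end{equation}

By the Kac--Rice formula,
\[
\Psi_s(g):=\E'Z(g+\sqrt s\,\tau_0f')=\frac1{2\pi}\int\chi(y)\,\psi_{s\Sigma}(jg(y))\,dy,
\]
and $U_s(f)=2\pi\ell^{-2}\Av_x\Psi_s(\tau_xf)$. For $s\le s_0$ put
\[
l_s(g)=\log(2+\|g\|_\cB+1/s),\qquad b_s(g)=s^{1/400}+l_s(g)^2\,\mathbf 1\{g\text{ is not $m(s)$-stable}\}.
\]

\begin{lemma}\label{local}
Let $s\le s_0$ and $m=m(s)$. Then $\Psi_s(g)\ll l_s(g)^2$. If $g$ is $m$-stable, then $|\Psi_s(g)-Z(g)|\ll m^2e^{-m/2}$. For $1\le k\le6$, the multilinear form $D^k\Psi_s(g)$ on $\cB$ has norm $O(s^{-k/2}b_s(g))$.
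\end{lemma}
\begin{proof}
Let $0<s\le1$ and $g'=g+\sqrt s\,\tau_0f'$. The jets of $g'$ have density $O(s^{-3})$, and $\E'\|\tau_0f'\|_\cB\ll1$. By \eqref{vol} and Markov's inequality, $g'$ fails to be $i$-stable with probability $O((\|g\|_\cB+s^{-3})e^{-i})$. So Lemma~\ref{stab} gives
\begin{equation}\label{second}
\E'Z(g')^2\ll l_s(g)^4,
\end{equation}
and the first claim follows. Since $|D^k\gamma_{s\Sigma}|\ll s^{-k/2}\gamma_{2s\Sigma}$, we also get
\begin{equation}\label{crude}
\|D^k\Psi_s(g)\|\ll s^{-k/2}\Psi_{2s}(g)\ll s^{-k/2}l_s(g)^2\qquad(k\le7).
\end{equation}
This proves the last claim for unstable $g$.

Now let $s\le s_0$, let $g$ be $m$-stable and $\|h\|_\cB\le1$. Put $u(t)=\Psi_s(g+t\sqrt sh)-Z(g)$ for $|t|\le1$. We have $\sqrt s\le e^{-11m}$, so Lemma~\ref{stab} applies to $v=\sqrt s(th+\tau_0f')$ whenever $\|\tau_0f'\|_\cB\le e^m$. The opposite event has probability $O(e^{-m})$. By \eqref{second} and Cauchy--Schwarz, $|u|\ll m^2e^{-m/2}$, which contains the second claim. By \eqref{crude}, $|u^{(7)}|\ll m^2$. For $0<r\le1$ we have the interpolation inequality
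\[
|u^{(k)}(0)|\ll r^{-k}\sup|u|+r^{7-k}\sup|u^{(7)}|.
\]
With $r=e^{-m/14}$ it gives $|u^{(k)}(0)|\ll m^2e^{-m/14}\ll s^{1/400}$. Polarization finishes the proof.
\end{proof}

\subsection{The density of unstable cells}

Let $\delta_m(f)$ be the density of the cells $x$ for which $\tau_xf$ is not $m$-stable.

\begin{lemma}\label{rare}
For $K\ge1$, $2\le p\le KN$ and $m\ge m_0$,
\[
\|\delta_m\|_p\ll_Ke^{-cm/K}+\frac p{mN^2}\,e^{-cm/p}.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{grid}, the cells with $\|\tau_xf\|_\cB>e^m$ have density $O(e^{-2m}\|f\|^2)$, and \eqref{norms} takes care of them. Let $\delta'$ be the density of the cells $x$ such that $jf(x+y/L)\in A_m$ for some $y\in\mathbb D_m$. In each such cell, mark one such point $x+y/L$. We claim that, for absolute constants $c_1,C_1$ and all $0<t\le1$,
\begin{equation}\label{claim}
\P_\Gamma[\delta'\ge t]\le(C_1e^{-m}/t)^k,\qquad k=\max\{1,\lfloor c_1\min(N,tN^2)\rfloor\}.
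\end{equation}

Write the six coordinates of $jf(z)$ as $\langle v_i(z),\xi\rangle$. Suppose that $\delta'\ge t$, and let $\mathsf M$ be the average of $\sum_iv_i(z)v_i(z)^T$ over the marked points. If $z,z'$ are marked in the cells $x,x'$, then $|\langle v_i(z),v_{i'}(z')\rangle|\ll\rho(x-x')$. So Lemma~\ref{grid} gives $|\mathsf M|_\HS^2\ll1/N+1/(tN^2)$.

Let $P$ be an orthogonal projection of rank at most $6(k-1)$. The average of $\sum_i|Pv_i(z)|^2$ over the marked points is
\[
\tr(P\mathsf M)\le\sqrt{6(k-1)}\,|\mathsf M|_\HS\le\tfrac18,
\]
if $c_1$ is small. For at least half of the marked points, the conditional covariance of $jf(z)$ given $P\xi$ is therefore at least $\Sigma-\frac14\Id\ge\frac14\Id$.

Call a $k$-tuple in $G\times\mathbb D_m$ good if each of its jets has conditional covariance at least $\frac14\Id$ given the preceding ones. This property is deterministic. Choosing marked points one at a time, we see that on $\{\delta'\ge t\}$ at least $(tM^2/2)^k$ good tuples have all their jets in $A_m$. The jets of a good tuple have joint density at most $O(1)^k$. By \eqref{vol}, the expected number of such tuples is at most $O(M^2e^{-m})^k$. This proves \eqref{claim}.

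For $t\ge C_1e^{-m/2}$, \eqref{claim} gives $\P_\Gamma[\delta'\ge t]\le e^{-cmN}+e^{-cm}e^{-cmtN^2}$. Integrating against $pt^{p-1}dt$, we obtain
\[
\E(\delta')^p\le(C_1e^{-m/2})^p+e^{-cmN}+e^{-cm}\Big(\frac p{cmN^2}\Big)^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{approx}]
Let $m_x$ be the least $i\ge m_0$ such that $\tau_xf$ is $i$-stable. It is almost surely finite. If $m_x\le m$, then $|Z-\Psi_s|\ll m^2e^{-m/2}$ at $\tau_xf$. If $m_x>m$, then
\[
Z(\tau_xf)\ll\frac{m_x^2}{\log^2m},\qquad \Psi_s(\tau_xf)\ll l_s(\tau_xf)^2\ll m^2+e^{-m/2}\|\tau_xf\|_\cB .
\]
Since $\Av m_x^2\mathbf 1_{m_x>m}=m^2\delta_m+\sum_{i\ge m}(2i+1)\delta_i$, we get
\[
|Y-U_s|\ll m^2e^{-m/2}+e^{-m/2}\|f\|+m^2\delta_m+\frac1{\log^2m}\sum_{i\ge m}i\,\delta_i .
\]
Now apply Lemma~\ref{rare} and the bound $\sum_ie^{-ci/p}\ll p$.
\end{proof}

\section{Moments of the higher order chaoses}

Throughout this section $2\le p\le N$ and $\kappa=p/N$. Put $\beta_s(f)=(\Av_xb_s(\tau_xf)^4)^{1/4}$.

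\begin{lemma}\label{deriv}
For $s\le s_0$,
\[
|\nabla^3U_s|_\op\ll\frac{\beta_s}{(sN)^{3/2}},\qquad |\E\nabla^4U_s|_\op\ll\frac{\E\beta_s}{(sN)^2},\qquad |\nabla^6U_s|_\HS\ll\frac{\sqrt{R_n(6)}\,\beta_s}{s^3},
\]
and $\|\beta_s\|_p\ll s^c+\kappa^{1/4}\log^2(1/s)$.
\end{lemma}
\begin{proof}
Write $b_x=b_s(\tau_xf)$. By Lemma~\ref{local}, the $k$-th derivative of $U_s$ in the directions $h_1,\dots,h_k\in\cH$ is $O(s^{-k/2}\Av b_x\prod_i\|\tau_xh_i\|_\cB)$. A unit change of $\xi$ changes $f$ by $O(N^{-1/2})$. So the first bound follows from H\"older's inequality and Lemma~\ref{grid}. The second follows in the same way, because $\E b_x$ does not depend on $x$.

The square of $|\nabla^6U_s|_\HS$ is the second moment of $D^6U_s(f)[f_1,\dots,f_6]$ over independent copies $f_1,\dots,f_6$ of the field. In the coordinates $X_a$, the coefficients of $D^6\Psi_s(\tau_xf)$ are $O(s^{-3}b_x)$. Hence
\[
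|\nabla^6U_s|_\HS^2\ll s^{-6}\Av_{x,x'}b_xb_{x'}\rho(x-x')^6\le s^{-6}\Av b_x^2\cdot\Av\rho^6\ll s^{-6}\beta_s^2R_n(6).
\]

Finally, Cauchy--Schwarz and Lemma~\ref{grid} give
\[
\beta_s\ll s^{1/400}+\log^2(1/s)\,(1+\|f\|)\,\delta_{m(s)}^{1/8}.
\]
Lemma~\ref{rare} gives $\|\delta_{m(s)}\|_p\ll s^c+\kappa^2$, and the last claim follows from \eqref{norms}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{high}]
Put $s_*=s_0/50$ and $\mathsf e=p\sqrt{R_n(6)}+\kappa^{3/2}$. As $Y$ is invariant under scaling,
\[
\sP_{1-s}Y=U_{\bar s},\qquad \bar s=\frac{s(2-s)}{(1-s)^2}\in[2s,3s]\qquad(s\le13s_*).
\]
For $0\le s\le s_*$ define the operators
\[
\mathsf D_s=\sum_{i=0}^6(-1)^i\binom6i\sP_{1-(2i+1)s},\qquad \mathsf A_s=\sum_{i=0}^6(-1)^i\binom6i\int_1^{2i+1}\sP_{1-su}\frac{du}u .
\]
Then $s\frac d{ds}\mathsf A_s=\mathsf D_s$. Being a sixth difference, $\mathsf D_s$ kills the chaoses of order at most $5$. Also $\mathsf A_0$ is multiplication by
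\[
c_0=\sum_i(-1)^i\binom6i\log(2i+1)=-\int_0^\infty e^{-x}(1-e^{-2x})^6\frac{dx}x\ne0 .
\]
Let $s_1=s_*\kappa^A$, with $A\ge2$ a large absolute constant. Then
\begin{equation}\label{cald}
c_0Y^\sharp=(\mathsf A_0-\mathsf A_{s_1})Y^\sharp+\mathsf A_{s_*}Y^\sharp-\int_{s_1}^{s_*}\mathsf D_sY\,\frac{ds}s .
\end{equation}
We show that each term is $O(\mathsf e)$ in $L^p$.

\smallskip\noindent{\it Small scales.} Let $s_1\le t\le13s_1$. Proposition~\ref{approx} with $K=1$ gives
\[
\|Y-\sP_{1-t}Y\|_p\ll t^c+\kappa^2\log(2/\kappa)\ll\kappa^{3/2},
\]
if $A$ is large. By \eqref{Us} and Stroock's formula \cite[Chapter 2]{NP},
\begin{equation}\label{stroock}
Y[q]=\frac1{q!}\int_\T\big\langle D^q\psi_\Sigma(0),\,{:}jf(x)^{\otimes q}{:}\big\rangle\,dx,
\end{equation}
where the colons denote the Wick product. So $|Y[2]|+|Y[4]|\ll1+\|f\|^4$, by Zygmund's inequality. Thus $(1-\sP_{1-t})(Y[2]+Y[4])$ has norm $O(t)=O(\kappa^2)$. This bounds the first term of \eqref{cald}.

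\smallskip\noindent{\it Large scales.} Let $s_*\le t\le13s_*$, $U=U_{\bar t}$ and $F=\sP_{1-t}Y^\sharp=U-U[0]-U[2]-U[4]$. Then
\[
\nabla^6F=\nabla^6U,\qquad \nabla^3F=\nabla^3U-(\E\nabla^4U)[\xi,\cdot,\cdot,\cdot].
\]
Since $\bar t\asymp1$ and $\||\xi|\|_p\ll\sqrt N$, Lemmas~\ref{third} and~\ref{deriv} give $\|F\|_p\ll\mathsf e$. This bounds the second term.

\smallskip\noindent{\it Intermediate scales.} Let $f_0,\dots,f_6$ be independent with law $\P_\Gamma$, and let $a=s/(1-s)$. For $\omega\in\{\pm1\}^6$ put
\[
f_\omega=\sqrt{1-6a}\,f_0+\sqrt a\sum_{i=1}^6\omega_if_i,\qquad F_s=\sum_\omega\omega_1\cdots\omega_6\,U_{\bar s}(f_\omega).
\]
Each $f_\omega$ has law $\P_\Gamma$. If $\omega$ has $i$ minus signs, the correlation of $f_\omega$ with $f_+=f_{(1,\dots,1)}$ is $1-2ia$. As $(1-s)(1-2ia)=1-(2i+1)s$, we get $\E[F_s\,|\,f_+]=\mathsf D_sY(f_+)$. Hence $\|\mathsf D_sY\|_p\le\|F_s\|_p$.

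Fix $f_0$. Then $F_s$ is odd in each of $f_1,\dots,f_6$, so it is orthogonal to the chaoses of order at most $5$ in these variables. Each derivative in these variables brings a factor $O(\sqrt s)$, which cancels the powers of $s$ in Lemma~\ref{deriv}. Apply Lemma~\ref{third} conditionally on $f_0$, and then take the $L^p$ norm in $f_0$. This gives $\|F_s\|_p\ll\mathsf e\,\|\beta_{\bar s}\|_p$. Finally,
\[
\int_{s_1}^{s_*}\|\beta_{\bar s}\|_p\frac{ds}s\ll1+\kappa^{1/4}\log^3(2/\kappa)\ll1 .\qedhere
\]
\end{proof}

\section{The fourth chaos and the proof of Parts 1--3}\label{s:four}

\begin{proof}[Proof of Proposition~\ref{red}]
The heat equation for $\gamma_\Sigma$ gives
\[
D\cK(\Sigma)[X]=\tfrac12\langle D^2\psi_\Sigma(0),X\rangle,\qquad D^2\cK(\Sigma)[X,X]=\tfrac14\langle D^4\psi_\Sigma(0),X\otimes X\rangle .
\]
By \eqref{stroock}, $Y[0]+Y[2]=\cK(\Sigma)+D\cK(\Sigma)[\hS-\Sigma]$.

Every vanishing sum of four frequencies belongs to one of three pairings. It belongs to more than one only if all its terms equal $\pm\lambda$ for a single $\lambda$. So $\int(jf)^{\otimes4}$ is the symmetrization of $3\,\hS\otimes\hS$, plus a sum over $\lambda$ of quartic forms in $c_\lambda(f)$. Expanding the Wick product in \eqref{stroock}, we find
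\[
Y[4]=\tfrac12D^2\cK(\Sigma)[\hS-\Sigma,\hS-\Sigma]+\mathcal D,\qquad \mathcal D=N^{-2}\sum_\lambda q_\lambda(\mathbf a_\lambda),
\]
where the $q_\lambda$ are real quartic forms with bounded coefficients. Put $d=\E\mathcal D=O(1/N)$. Applying \eqref{MP} to $\mathcal D$ and then to the $\ell^6$ norm of $(\mathbf a_\lambda)$ gives
\[
\|\mathcal D-d\|_p\ll\sqrt p\,N^{-2}\big(N^{1/6}+\sqrt p\big)^3\ll(p/N)^{3/2}.
\]
Take $\mathcal R=\mathcal D-d+Y^\sharp$ and use Proposition~\ref{high}.
\end{proof}

Now let $\Gamma=\Id$. Since $\hS-\Id\in V$, Lemma~\ref{quad} gives $Y[0]=1$ and $Y[2]=0$. So Part 1 is Proposition~\ref{high}. Moreover,
\begin{equation}\label{YQ}
Y-1=Q(\hS-\Id)+d+\mathcal R .
\end{equation}
By \eqref{norms} and $R_n(6)\le3N^{-2}$, we get $\|Y-1\|_p\ll p/N$ for $2\le p\le N$. By \eqref{bez} this also holds for $p>N$. Markov's inequality, with $p$ a small multiple of $\eps N$, gives Part 2.

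For Part 3, apply \eqref{Qu} to $H_\lambda=\mathbf a_\lambda\mathbf a_\lambda^*-\Id$. For each pair $\pm\lambda$, the variables $u_1,\dots,u_4$ are centred, uncorrelated and of variance one. Different pairs are independent. So the eight variables $\sqrt N(u_i,\phi)$ in \eqref{Qu} are uncorrelated, with variance $2\int\phi^2d\mu_n$. This variance is $1\pm\eta_n$ in the first sum and $1$ in the second. Hence $d=-\E Q(\hS-\Id)=1/N$.

By Lindeberg's theorem the eight variables are asymptotically jointly Gaussian, and $N\mathcal R\to0$ in $L^2$ by \cite{BB}. So \eqref{YQ} gives the stated limit, which does not depend on the sign of $\eta_n$. Part 2 gives convergence of the moments. The limit has variance $(3\eta^2+11)/8$, and $\pi^2n^2=E_n^2/16\pi^2$. This proves Part 3.

\section{Deviations near the mean: proof of Part 4}\label{s:near}

\subsection{The variational problem}

Fix a sign. Write $k(\Sigma)=\pm(\cK(\Sigma)-1)$ and $\cJ=\cJ^\pm_\mu(\eps)$, and drop the index $\mu$. By Lemma~\ref{quad}, the gradient of $k$ along $V$ is $O(|\Sigma-\Id|)$ near $\Id$.

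For $H$ with coordinates $u$, Bessel's inequality in \eqref{Qu} gives
\begin{equation}\label{bessel}
-\tfrac14\|u\|_{L^2(\mu)}^2\le Q(\Sigma(H))\le\tfrac1{16}(1+|\widehat\mu(4)|)\,\|u\|_{L^2(\mu)}^2 .
\end{equation}
Equality holds on the left when only $u_4$ is nonzero and it is a multiple of $\cos\theta$. It holds on the right when only $u_1$ is nonzero and it is a multiple of whichever of $\cos2\theta$, $\sin2\theta$ has the larger norm. Also $\cE(\Id+H)=\frac14\|u\|_{L^2(\mu)}^2+O(\sup|H|^3)$. These examples give the upper bounds in \eqref{Jexp}. In particular $\cJ\le5\eps$ for small $\eps$.

For small $H\in V$ put
\[
H^\flat=2(w^*\otimes\Id)H(w\otimes\Id),\qquad \Gamma^H=(\Id-H^\flat)^{-1},\qquad \cL(H)=-\frac12\int\log\det(\Id-H^\flat)\,d\mu .
\]
Then $\langle H,\Sigma(\Gamma)\rangle=\frac12\int\tr(H^\flat\Gamma)\,d\mu$, and the gradient of $\cL$ is $\Sigma(\Gamma^H)$. The inequality $\log t\le t-1$ gives
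\begin{equation}\label{fenchel}
\cE(\Gamma)\ge\langle H,\Sigma(\Gamma)\rangle-\cL(H),\qquad\text{with equality for }\Gamma=\Gamma^H .
\end{equation}
When $\mu=\mu_n$, the density of $\P_{\Gamma^H}$ with respect to $\P$ is $\exp(N\langle H,\hS\rangle-N\cL(H))$.

We have $|\Sigma(\Gamma)-\Id|\ll\sqrt{\cE(\Gamma)}+\cE(\Gamma)$ for every $\Gamma$. Fix an absolute $K$ such that, for $\eps\le1/6$, the inequality $\cE(\Gamma)\le6\eps$ implies $|\Sigma(\Gamma)-\Id|\le K\sqrt\eps$. By \eqref{norms} we may also assume that
\begin{equation}\label{bern}
\P[|\hS-\Id|>K\sqrt\eps]\le e^{-6\eps N}\qquad(\eps N\ge1).
\end{equation}

\begin{lemma}\label{tilt}
There are absolute constants $A,K_1$ with the following property. Let $\eps$ be small, $\eps\le\eps'\le2\eps$, and let $\Sigma\in V$ satisfy $|\Sigma-\Id|\le K\sqrt\eps$. Let $H$ maximize $\langle H,\Sigma\rangle-\cL(H)$ over $\{H\in V:|H|\le K_1\sqrt\eps\}$, and put
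\[
\mathcal G=\langle H,\Sigma\rangle-\cL(H)+A\,(\eps'-k(\Sigma))_+ .
\]
If $\mathcal G\le6\eps$, then for some $t\in[1,2]$ the density $\Gamma_t=\Id+t(\Gamma^H-\Id)$ satisfies $k(\Sigma(\Gamma_t))\ge\eps'$ and $\cE(\Gamma_t)\le\mathcal G$.
\end{lemma}
\begin{proof}
Let $\Sigma^H=\Sigma(\Gamma^H)$. At the maximum, $\Sigma-\Sigma^H$ is a nonnegative multiple of $H$, and it vanishes unless $|H|=K_1\sqrt\eps$. So
\[
\langle H,\Sigma\rangle-\cL(H)=\cE(\Gamma^H)+K_1\sqrt\eps\,|\Sigma-\Sigma^H| .
\]
Suppose $\mathcal G\le6\eps$. Then $\cE(\Gamma^H)\le6\eps$, so $|\Sigma^H-\Id|\le K\sqrt\eps$. Hence $|k(\Sigma)-k(\Sigma^H)|\le K_2\sqrt\eps\,|\Sigma-\Sigma^H|$, with $K_2$ depending only on $K$. Take $K_1=AK_2$. Then
\[
\mathcal G\ge\cE(\Gamma^H)+A\,d',\qquad d'=(\eps'-k(\Sigma^H))_+ .
\]
If $A\ge12$, we get $d'\le\eps/2$ and $k(\Sigma^H)\ge\eps/2$. For $1\le t\le2$ and $\eps$ small in terms of $K_1$,
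\[
\frac d{dt}k(\Sigma(\Gamma_t))=2t\,k(\Sigma^H)+O(\eps^{3/2})\ge\frac\eps2,\qquad \frac d{dt}\cE(\Gamma_t)\ll\int|\Gamma^H-\Id|^2d\mu\ll\eps .
\]
The implied constants do not depend on $A$ or $K_1$. So $t=1+2d'/\eps$ works if $A$ is large.
\end{proof}

Let $\delta>0$ be small. Apply the lemma to $\Sigma=\Sigma(\Gamma)$, where $\Gamma$ nearly attains $\cJ$, with $\eps'=(1+\delta)\eps$. By \eqref{fenchel} we obtain a density $\Gamma'$ with
\begin{equation}\label{slack}
k(\Sigma(\Gamma'))\ge(1+\delta)\eps,\qquad \cE(\Gamma')\le\cJ+2A\delta\eps,\qquad \sup|\Gamma'-\Id|\ll\sqrt\eps .
\end{equation}
Together with \eqref{bessel}, this gives the lower bounds in \eqref{Jexp} on letting $\delta\to0$. Moreover $\Gamma'$ lies in a compact family of continuous functions which does not depend on $\mu$. On this family $\cE_\mu$ and $\Sigma_\mu$ are weakly continuous in $\mu$, uniformly. So \eqref{slack} also proves that $\cJ^\pm_\mu(\eps)$ is continuous in $\mu$.

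\subsection{The two bounds}

Now take $\mu=\mu_n$. We first note that there are absolute $y_0,T>0$ such that, for tame $\Gamma$,
\begin{equation}\label{super}
\P_\Gamma\big[|Y-\cK(\hS)|>y\big]\le e^{-AyN}\qquad(T/N\le y\le y_0).
\end{equation}
(Set $\cK=0$ on singular matrices.) To see this, take $p=2AyN$. By Proposition~\ref{red}, \eqref{norms}, Taylor's formula and \cite{BB}, outside an event of probability $2e^{-p}$,
\[
|Y-\cK(\hS)|\ll N^{-1}+pN^{-5/4}+(p/N)^{3/2}\ll y\,(T^{-1}+N^{-1/4}+y^{1/2}).
\]
Since $N\ge T/y_0$, the last factor is as small as we wish.

Let $\mathcal A=\{\pm(Y-1)>\eps\}$. Fix a small $\delta>0$, and let $\eps N$ be large in terms of $\delta$.

\smallskip\noindent{\it Upper bound.} Cover $\{\Sigma\in V:|\Sigma-\Id|\le K\sqrt\eps\}$ by $O(\delta^{-11})$ balls $B$ of radius $\delta\sqrt\eps$ with centres in this set. For a ball with centre $\Sigma$, take $H$ and $\mathcal G$ from Lemma~\ref{tilt} with $\eps'=\eps$. The lemma gives $\mathcal G\ge\min(6\eps,\cJ)=\cJ$.

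Put $y=(\eps-k(\Sigma))_+=O(\eps)$. On $\mathcal A\cap\{\hS\in B\}$ we have
\[
\langle H,\hS\rangle\ge\langle H,\Sigma\rangle-O(\delta\eps),\qquad |Y-\cK(\hS)|>y-O(\delta\eps).
\]
Change the measure to $\P_{\Gamma^H}$. Apply \eqref{super} if the last lower bound exceeds $\delta\eps$, and bound the probability by $1$ otherwise. In both cases
\[
\P[\mathcal A,\ \hS\in B]\le e^{-N(\mathcal G-O(\delta\eps))}.
\]
With \eqref{bern} this gives $\log\P[\mathcal A]\le-N(\cJ-O(\delta\eps))$.

\smallskip\noindent{\it Lower bound.} Take $\Gamma'$ from \eqref{slack}. Then $\pm(\E_{\Gamma'}Y-1)\ge(1+\delta)\eps$. The gradient of $\cK$ along $V$ at $\Sigma(\Gamma')$ is $O(\sqrt\eps)$, so Proposition~\ref{red} gives $\Var_{\Gamma'}Y\ll\eps/N+N^{-2}$. Hence $\P_{\Gamma'}[\mathcal A]\ge1-\delta$. By \eqref{ent}, $\log\P[\mathcal A]\ge-N(\cJ+O(\delta\eps))$.

Since $\cJ\asymp\eps$ and $\delta$ is arbitrary, Part 4 follows.

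\section{Large deviations: proof of Part 5}\label{s:ldp}

\subsection{Low complexity}

Let $\cH_0$ be the space of real eigenfunctions with eigenvalue $E_n$, and let $\Pi$ be the orthogonal projection onto its complexification. For a measurable $a:\T\to\mathbb C$ with $|a|\le1$ and $u\in\cH_0$, put
\[
\Xi_a(u)=\Pi(ae^{iu})-i\Big(\int ae^{iu}\Big)u .
\]

\begin{lemma}\label{low}
For fixed $R$ and $\delta$, every $\delta$-separated subset of $\{\Xi_a(u):\|u\|\le R\}$ has cardinality $e^{o(N)}$, uniformly in $a$.
\end{lemma}
\begin{proof}
The idea is that $\Xi_a(u)$ can be recovered from a very noisy copy of $u$. Let $T$ be a real arithmetic random wave, that is, one component of $f$ under $\P$. For fixed $\tau>0$ we claim that
\begin{equation}\label{recover}
\E\big\|e^{\tau^2/2}\,\Xi_a(u+\tau T)-\Xi_a(u)\big\|\ll_{\tau,R}N^{-1/2}.
\end{equation}
Put $v=ae^{iu}$. In terms of Hermite polynomials,
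\[
e^{\tau^2/2}e^{i\tau T}=1+i\tau T+W,\qquad W=\sum_{q\ge2}\frac{(i\tau)^q}{q!}H_q(T).
\]
The kernel of $\Pi$ is $Nr_n(x-y)$. Zygmund's lemma and \eqref{rhat} give
\begin{align*}
\E\Big\|\Pi(vT)-\Big(\int v\Big)T\Big\|^2&=\frac1N\sum_{\lambda\ne\lambda'}|\widehat v(\lambda-\lambda')|^2\le\frac2N,\\
\E\|\Pi(vW)\|^2&=N\sum_{q\ge2}\frac{\tau^{2q}}{q!}\iint v(x)\overline{v(y)}\,r_n(x-y)^{q+1}\le\frac{3e^{\tau^2}}N,\\
\E\Big|\int v\,(i\tau T+W)\Big|^2&\le\frac{e^{\tau^2}}N .
\end{align*}
Up to an error of mean $O_{\tau,R}(N^{-1/2})$, the vector $e^{\tau^2/2}\Xi_a(u+\tau T)$ therefore equals
\[
\Pi v+i\tau\Big(\int v\Big)T-i\Big(\int v\Big)(u+\tau T)=\Xi_a(u).
\]
This is \eqref{recover}.

Let the points $\Xi_a(u_i)$ be $\delta$-separated. The sets
\[
B_i=\{u\in\cH_0:\|e^{\tau^2/2}\Xi_a(u)-\Xi_a(u_i)\|<\delta/2\}
\]
are disjoint, and $\P[u_i+\tau T\in B_i]\ge\frac12$ for large $N$. The density of $u_i+\tau T$ with respect to $\tau T$ has second moment $e^{N\|u_i\|^2/\tau^2}$. By Cauchy--Schwarz, $\P[\tau T\in B_i]\ge\frac14e^{-NR^2/\tau^2}$. So there are at most $4e^{NR^2/\tau^2}$ points, and $\tau$ is arbitrary.
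\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
For $h\in\cH$ with $\|h\|\le2R$, let $\mathcal T(h)\subset\cH$ consist of:
\begin{itemize}
\item the vector $h$;
\item the unit vectors with at most $N^{2/3}$ nonzero Fourier coefficients;
\item the vectors representing the real and imaginary parts of $g\mapsto\int\Xi_a(u)\,(\theta\cdot jg)$, where $\theta\in\Theta$, $a=e^{i\theta\cdot jh}$, and $u\in\cH_0$ with $\|u\|\le2|\theta|R$.
\end{itemize}
Their norms are at most some $R_1=R_1(\zeta,R)$. Let $\delta'>0$ be small. By Lemma~\ref{low}, and by counting supports for the sparse vectors, $\mathcal T(h)$ contains a $\delta'$-net $\mathcal T'(h)$ of cardinality $e^{o(N)}$, uniformly in $h$.

Given $f$, start from $h_0=0$. If $|\langle v,f-h_i\rangle|>\delta'$ for some $v\in\mathcal T'(h_i)$, take the first such $v$ in a fixed order. Put $h_{i+1}=h_i\pm\delta'R_1^{-2}v$, with the sign of the scalar product. This lowers $\|f-h_i\|^2$ by at least $(\delta'/R_1)^2$. So $\|h_i\|\le2R$ throughout, and the process stops after at most $(RR_1/\delta')^2$ steps. The set $\mathcal M$ of possible final values $h$ has cardinality $e^{o(N)}$.

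With $g=f-h$, we have $|\langle v,g\rangle|\le(1+R)\delta'$ for all $v\in\mathcal T(h)$. This gives (i) and (ii) if $\delta'$ is small.

For (iii), fix $\theta\in\Theta$, and put $a=e^{i\theta\cdot jh}$ and $u=\theta\cdot jg$. Then $u\in\cH_0$ and $\|u\|^2=\theta^T\hS(g)\theta\le3|\theta|^2R^2$. Since $\Pi u=u$,
\[
\frac d{dt}\Big(e^{t^2\|u\|^2/2}\int ae^{itu}\Big)=i\,e^{t^2\|u\|^2/2}\int\Xi_a(tu)\,u .
\]
The last integral is at most $2(1+R)\delta'$ in modulus for $0\le t\le1$. Integrating in $t$,
\[
\Big|\int e^{i\theta\cdot jf}-e^{-\theta^T\hS(g)\theta/2}\int e^{i\theta\cdot jh}\Big|\le2(1+R)\delta' .
\]
Summing over $\theta$ gives (iii).
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}

Call $(h,\Gamma)$ a {\bf trial pair} if $\Gamma\le\sqrt N\,\Id$. Its {\bf cost} is $\frac12\|h\|^2+\cE(\Gamma)$.

\begin{lemma}\label{poly}
For $K\ge1$ and $0<\delta<1/4$ there is $\zeta$ such that the following hold for large $N$. First, $\P[|Y-\Phi|>\delta]\le e^{-KN}$. Second, for every trial pair of cost at most $K$,
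\[
\P_{h,\Gamma}\big[|Y-\E_{h,\Gamma}\Phi|>2\delta\big]\le2\delta,\qquad |\E_{h,\Gamma}Y-\E_{h,\Gamma}\Phi|\ll\delta .
\]
\end{lemma}
\begin{proof}
Put $K'=2K/\delta$. By \eqref{norms}, there is $R$ with $\P[\|f\|>R]\le\frac12e^{-K'N}$. Apply Proposition~\ref{approx} with $p=2K'N$. For $s$ small and then $N$ large, it gives $\|Y-U_s\|_p\le\delta/6$. Hence $\P[|Y-U_s|>\delta/2]\le\frac12e^{-K'N}$.

The function $\psi_{s\Id}$ is continuous and grows at most quadratically. Cutting it off outside a large cube and periodizing, we find for any $\delta'>0$ a trigonometric polynomial with $|\zeta(z)-\psi_{s\Id}(z)|\le\delta'(1+|z|^4)$. By Zygmund's inequality, $|U_s-\Phi|\le\delta/2$ on $\{\|f\|\le R\}$ when $\delta'$ is small. Thus $\P[|Y-\Phi|>\delta]\le e^{-K'N}$.

By \eqref{ent}, $\P_{h,\Gamma}[|Y-\Phi|>\delta]\le\delta$ for the pairs considered. As $\Phi$ is Lipschitz on $\cH$ and $\Gamma\le\sqrt N\,\Id$, \eqref{MP} gives $\Var_{h,\Gamma}\Phi\ll_\zeta N^{-1/2}$. This proves the tail bound. The bound on the means follows from \eqref{bez}.
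\end{proof}

Let $K=2\sup|\varphi|+2$, fix a small $\delta$, and take $\zeta$ from Lemma~\ref{poly}. Put $\mathsf S_n=\sup_y\{\varphi(y)-\mathcal I_n(y)\}$. We write $o_\delta(1)$ for quantities that tend to zero with $\delta$, uniformly for large $N$.

\smallskip\noindent{\it Lower bound.} Only pairs of cost at most $K$ matter in $\mathsf S_n$, because $(0,\Id)$ has cost zero. For these, Jensen's inequality and Lemma~\ref{poly} give
\[
\frac1N\log\E e^{N\varphi(Y)}\ge\E_{h,\Gamma}\varphi(Y)-\mathrm{cost}\ge\varphi(\E_{h,\Gamma}Y)-\mathrm{cost}-o_\delta(1).
\]

\smallskip\noindent{\it Upper bound.} Choose $R$ with $\P[\|f\|>R]\le e^{-KN}$. Apply Proposition~\ref{reg} with a parameter $\delta'\le\delta$ that is small in terms of $\zeta$ and $\delta$. Partition $\{\|f\|\le R\}$ into $e^{o(N)}$ measurable pieces, on each of which $h$ is constant and $\hS(g)$ varies by at most $\delta'$.

We may discard the events $\{\|f\|>R\}$ and $\{|Y-\Phi|>\delta\}$, and all pieces of probability below $e^{-(K-1)N}$. By the choice of $K$, their contribution to $\E e^{N\varphi(Y)}$ is negligible.

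Let $B$ be a remaining piece. Put $\nu=\P[\,\cdot\,|B]$ and $\Gamma_\lambda=N\E_\nu[c_\lambda(g)c_\lambda(g)^*]$. These matrices are positive definite, and $\Sigma(\Gamma)=\E_\nu\hS(g)$. Since $D(\nu\|\P_{h,\Gamma})\ge0$,
\[
-\log\P[B]=D(\nu\|\P)\ge\E_\nu\log\frac{d\P_{h,\Gamma}}{d\P}=N\Big(\tfrac12\|h\|^2+\cE(\Gamma)+\E_\nu\langle h,g\rangle\Big).
\]
By (i), the last term in the bracket is at least $-\delta'$.

We have $\sum_\lambda\tr\Gamma_\lambda\le NR^2$. So at most $R^2\sqrt N\le N^{2/3}$ of the $\Gamma_\lambda$ have an eigenvalue above $\sqrt N$. Replace them by $\Id$, and call the result $\widetilde\Gamma$. This does not increase $\cE$. By (ii), it changes $\Sigma(\Gamma)$ by $O(\delta')+o(1)$. Thus $(h,\widetilde\Gamma)$ is a trial pair, with
\[
\mathrm{cost}\le-N^{-1}\log\P[B]+\delta'\le K .
\]
By (iii), $|\Phi(f)-\E_{h,\widetilde\Gamma}\Phi|\le\delta$ on $B$, if $\delta'$ is small and $N$ is large. Lemma~\ref{poly} then gives $Y=\E_{h,\widetilde\Gamma}Y+O(\delta)$ on $B\cap\{|Y-\Phi|\le\delta\}$. Hence this event contributes at most $e^{N(\mathsf S_n+o_\delta(1))}$. Summing over the pieces and letting $\delta\to0$ proves Part 5.\qed

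\section{Two technical computations}\label{s:tech}

\begin{proof}[Proof of Lemma~\ref{quad}]
Composing $f$ with an invertible linear map of $\R^2$ does not change its zeros, so it does not change $\cK$. Normalize in this way so that $f(x)$ has covariance $\Id$. This preserves $V$ and changes $S_c,S_s,b$ only by $O(|X|^2)$. Then $\cK=\mathcal F(\Omega)$, where $\mathcal F(\Omega)=\E|\det\xi|$ for a centred Gaussian matrix $\xi$ with covariance $\Omega$, and
\begin{equation}\label{Omega}
\Omega=\Id_4+\sigma\otimes S_c+\sigma'\otimes S_s-bb^T\otimes\Id_2
\end{equation}
is the conditional covariance of the gradient given $f(x)=0$.

The function $\mathcal F$ is smooth near $\Id_4$, homogeneous of degree one, and invariant under $O(2)\times O(2)$. We check below that $\mathcal F(\Id_4)=1$. So its differential at $\Id_4$ is $\frac14\tr$, which produces the term $-\frac12|b|^2$.

The matrices $\sigma\otimes S_c+\sigma'\otimes S_s$ split into two inequivalent irreducible representations of $O(2)\times O(2)$. In one, $S_c$ and $S_s$ are scalar; in the other, they are traceless. So the second order term is determined by two values.

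Let $\xi_{ij}$ be independent standard Gaussians. For $S_c=t\,\Id$ and $S_s=0$, multilinearity of the determinant gives $\mathcal F=\sqrt{1-t^2}\,\mathcal F(\Id_4)$. For $S_c=t\sigma$ and $S_s=0$,
\[
\mathcal F=\E|(1+t)\xi_{11}\xi_{22}-(1-t)\xi_{12}\xi_{21}|=\E|p_1A_1-p_2A_2|,\qquad p_i=1+t\cos\alpha_i .
\]
Here the $A_i$ are standard exponential, the $\alpha_i$ are uniform, and all are independent. This follows by using polar coordinates for $(\xi_{11}+\xi_{22},\xi_{12}-\xi_{21})$ and $(\xi_{11}-\xi_{22},\xi_{12}+\xi_{21})$. Given the angles, the expectation is
\[
\frac{p_1+p_2}2+\frac{(p_1-p_2)^2}{2(p_1+p_2)}.
\]
Hence $\mathcal F=1+t^2/4+O(t^3)$. The two coefficients $-\frac12$ and $\frac14$ agree with the formula for $Q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{shift}]
Normalize as above. By \eqref{Omega}, $\tr\Omega\le4$ and $\tr(\Omega\,(J\otimes J))=0$. Since $\det\xi=\frac12\xi^T(J\otimes J)\xi$, the determinant has the law of $\sum_{i=1}^4a_iX_i^2$, with $\sum a_i=0$ and $\sum|a_i|\le2$. The extreme points of this set of coefficients are the differences of two basis vectors. By convexity,
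\[
\cK\le\E|X_1^2-X_2^2|=4/\pi .
\]

Now suppose that $\mu_n$ tends to the uniform measure. Choose $\lambda_1,\lambda_2,\lambda_3\in\Lambda_n$ whose directions tend to the cube roots of unity, and view $h=e_{\lambda_1}+e_{\lambda_2}+e_{\lambda_3}$ as an element of $\cH$. The equation $1+e^{i\alpha}+e^{i\beta}=0$ has two solutions modulo $2\pi$, both nondegenerate. So $h$ has
\[
2\,|\det(\lambda_2-\lambda_1,\lambda_3-\lambda_1)|\sim3\sqrt3\,n
\]
zeros. By compactness, all the $\tau_xh$ are $m$-stable once $m$ and $N$ are large. Lemmas~\ref{stab} and~\ref{grid} give
\[
Y(h+g)\ge Y(h)-O\big(m^2e^{-m}+m^2e^{18m}\|g\|^2\big).
\]
Choosing $m$ large and then $r$ small, we get $Y>y$ on the ball $\{\|f-h\|\le r\}$. The volume formula for balls in dimension $2N$ shows that this ball has probability at least $e^{-O_r(N)}$.
\end{proof}

\end{document}
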